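# ON THE ABSENCE AND EXISTENCE OF HOMOGENEOUS SCALAR UNITARY CELLULAR AUTOMATA ON CRYSTALS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

By Meyer's No-go Theorem, a translation invariant scalar unitary cellular automaton (CA) can only shift the field and multiply it by a phase. We determine how far this persists when the cells are equivalent under an arbitrary crystallographic group. If the group is torsion free then, in any dimension, each neighborhood supports only finitely many such CA up to phase, and those with cyclotomic weights or a non-zero rational transition probability are trivial. The arithmetic hypothesis cannot be dropped: we construct a nontrivial scalar unitary CA on the face centered cubic lattice which is homogeneous under the torsion free Hantzsche–Wendt group. This decides the no-go question for every crystallographic group of dimension at most three. It also shows that the unit conjecture for group rings fails even for unitary elements.

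PACS numbers: 03.65.Fd, 03.67.-a, 02.20.-a, 61.50.Ah.

KEY WORDS: quantum cellular automaton; quantum walk; unitarity; space group; group ring; No-go Theorem.

---

An additive cellular automaton (CA) updates a *field* $\phi_t$ on a set $L$ of *cells* by replacing its value at each cell with a linear combination of the values nearby [1]. The CA is *homogeneous* when it has a symmetry carrying any cell to any other. We take the symmetries to form a *crystallographic group* $G$, that is, a discrete group of isometries of $\mathbb R^d$ with compact quotient. The cells form an orbit $L=Gx_0$ on which $G$ acts freely. Labelling the cell $gx_0$ by $g$, a homogeneous *scalar* CA has the local rule

$$\phi_{t+1}(g)=\sum_{e\in E}w(e)\,\phi_t(ge), \tag{1}$$

where the *neighborhood* $E\subset G$ is finite and the field and the *weights* $w(e)$ are complex. When $G$ consists of translations, $L$ is a Euclidean lattice. In general $G$ may also contain rotations, reflections, glides and screw motions.

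It is convenient to collect the weights into the element $u=\sum_e w(e)e$ of the group ring $\mathbb C[G]$. Products of evolution matrices correspond to products in this ring, and the adjoint matrix corresponds to $u^*=\sum_e\overline{w(e)}\,e^{-1}$. The CA is therefore *unitary* exactly when

$$uu^*=u^*u=1. \tag{2}$$

It then describes a quantum particle with no internal states, and its *transition probabilities* $|w(e)|^2$ sum to one. We call the CA *trivial* if only one weight is non-zero, so that it merely permutes the cells and multiplies by a phase. Grössing and Zeilinger [2], who introduced scalar quantum CA, had to settle for approximate unitarity. Meyer [3] explained why:

**NO-GO THEOREM (Meyer).** *For the translation group $G=\mathbb Z^d$, every homogeneous scalar unitary CA is trivial.*

Later work replaced $\mathbb Z^d$ by other groups. Acevedo, Roland and Cerf [4] gave a necessary condition on the neighborhood. Bisio, D'Ariano, Erba, Perinotti and Tosini [5] showed that the dispersion relation is linear for every finitely generated infinite abelian group, and obtained the Dirac walk from the infinite dihedral group. Their nontrivial examples depend on *torsion*, that is, on elements of finite order other than the identity.

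For torsion free groups, (2) is a special case of the unit conjecture associated with Higman and Kaplansky, which asserts that every invertible element of $\mathbb C[G]$ is a multiple of a group element. Higman [6] proved this for a class of groups containing $\mathbb Z^d$. Gardam [7] disproved it for the three dimensional Hantzsche–Wendt group, and counterexamples with integer coefficients have since been found by O'Neill and Astra [8] and by Bartholdi and Mikhailov [9]. The units in [7,9] are "twisted unitary", but the twisted involutions are not positive, and these units do not conserve probability. To our knowledge it has remained undecided whether (2) has a nontrivial solution for any torsion free group.

This note settles that question and extends the No-go Theorem. We first prove a no-go theorem for all torsion free crystallographic groups, which leaves room only for isolated exceptions with irrational transition probabilities. We then construct such an exception. We finish by listing exactly the groups of dimension $d\le3$ for which Meyer's conclusion holds.

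We use one substantial fact about group rings [10]:

**(Z)** *If $G$ is a torsion free crystallographic group and $K$ is any field, then $K[G]$ has no zero divisors.*

Let us first recall Higman's argument. Suppose that such a group has a homomorphism $\chi$ onto $\mathbb Z$, and split a solution of (2) as $u=\sum_j u_j$, with $u_j$ supported on $\chi^{-1}(j)$. Let $I$ and $J$ be the least and greatest indices with $u_j\neq0$. The part of $uu^*$ in degree $J-I$ is $u_Ju_I^*$, which is non-zero by (Z). Hence $I=J$, and $u$ is a group element times a unitary element of $\mathbb C[\ker\chi]$. If this step can be repeated until the kernel is trivial, $G$ is called *poly-$\mathbb Z$*, and every homogeneous scalar unitary CA is trivial. This recovers Meyer's theorem. It gives no information when $G$ has no homomorphism onto $\mathbb Z$.

For such groups we compare the weights by divisibility instead of by position, as in Gauss's lemma for polynomials. Let $G$ be any torsion free crystallographic group and suppose that $uu'=1$ in $\mathbb C[G]$. Let $\mathcal O$ be a valuation ring of $\mathbb C$, with residue field $K$. Choose coefficients $\mu$ of $u$ and $\mu'$ of $u'$ having least valuation. Then $u/\mu$ and $u'/\mu'$ lie in $\mathcal O[G]$ and have non-zero images in $K[G]$. By (Z) their product $1/(\mu\mu')$ also has non-zero image, so it is invertible in $\mathcal O$.

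It follows that any coefficient of $u$ times any coefficient of $u'$ lies in $\mu\mu'\mathcal O=\mathcal O$. The intersection of all valuation rings of $\mathbb C$ is the ring of algebraic integers [11], which gives:

**INTEGRALITY LEMMA.** *Let $G$ be a torsion free crystallographic group. If $uu'=1$ in $\mathbb C[G]$, the product of any coefficient of $u$ with any coefficient of $u'$ is an algebraic integer. In particular, the transition probabilities of a homogeneous scalar unitary CA are algebraic integers.*

This has three consequences. First, a non-zero rational transition probability is an integer in $(0,1]$. It therefore equals one, and the CA is trivial.

Second, call the weights *cyclotomic* if $w(e)=\mu c(e)$, where $\mu\in\mathbb C$ and all the $c(e)$ lie in a field generated over $\mathbb Q$ by a root of unity. Every automorphism $\sigma$ of that field commutes with complex conjugation. Since $|w(e)|^2=|c(e)|^2/\sum_{e'}|c(e')|^2$, the Galois conjugates of a non-zero transition probability are the numbers

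$$\frac{|\sigma c(e)|^2}{\sum_{e'}|\sigma c(e')|^2}\in(0,1].$$

Their product is a positive integer by the Lemma, so each equals one. Again the CA is trivial. In particular, no scalar multiple of the nontrivial units in [7,8,9] satisfies (2).

Third, fix $E$ and consider the complex affine variety of pairs $(w,w')$ satisfying

$$\Bigl(\sum_{e\in E} w(e)e\Bigr)\Bigl(\sum_{e\in E} w'(e)e^{-1}\Bigr)=1.$$

Its image under the polynomial map $(w,w')\mapsto\bigl(w(e)w'(e')\bigr)_{e,e'\in E}$ is constructible, by Chevalley's theorem. The image is countable by the Lemma, and a countable constructible set over $\mathbb C$ is finite. For a unitary CA we may take $w'=\overline w$, and the matrix $w(e)\overline{w(e')}$ determines $w$ up to a phase. So $E$ supports only finitely many unitary CA up to phase.

All three conclusions fail if $G$ contains an element $g$ of finite order $\ell>1$. In that case $\Pi=(1+g+\cdots+g^{\ell-1})/\ell$ is an orthogonal projection, and the elements

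$$u_\theta=1+(e^{i\theta}-1)\Pi,\qquad 0\le\theta<2\pi, \tag{3}$$

are unitary. No two are proportional, since all of them fix $1-\Pi\ne0$. Moreover $u_{\pi/2}$ is nontrivial and has weights in $\mathbb Q(i)$. We have established:

**ARITHMETIC NO-GO THEOREM.** *For a crystallographic group $G$ in any dimension, the following are equivalent:*

*(a) $G$ is torsion free.*

*(b) Every homogeneous scalar unitary CA having a non-zero rational transition probability is trivial.*

*(c) Every homogeneous scalar unitary CA with cyclotomic weights is trivial.*

*(d) Each finite neighborhood supports only finitely many homogeneous scalar unitary CA, up to an overall phase.*

Without torsion, then, no scalar model with a fixed neighborhood has an adjustable mass or coupling constant, and no nontrivial one can be deformed to the identity within that neighborhood. The proofs of (b), (c) and (d) used only the absence of zero divisors over all fields, so by [10] they also apply to every torsion free elementary amenable group.

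We now show that an isolated exception exists. The *Hantzsche–Wendt group* [12], which is the space group $P2_12_12_1$, is

$$P=\langle a,b\mid a^{-1}b^2a=b^{-2},\ b^{-1}a^2b=a^{-2}\rangle .$$

It is torsion free and acts faithfully on $\mathbb R^3$ by the screw motions [7]

$$a(x_1,x_2,x_3)=(x_1+1,\,1-x_2,\,-x_3),\qquad b(x_1,x_2,x_3)=(-x_1,\,x_2+1,\,1-x_3).$$

Its translations form the subgroup $2\mathbb Z^3$, of index four. The orbit of the origin is the face centered cubic lattice $L=\{x\in\mathbb Z^3\mid x_1+x_2+x_3\text{ even}\}$.

Write $X=a^2$ and $Y=b^2$. Conjugation by $a$ fixes $X$ and inverts $Y$, while conjugation by $b$ fixes $Y$ and inverts $X$. Thus $H=\langle X,Y\rangle\cong\mathbb Z^2$ is normal, and $P/H=\langle a,b\mid a^2,b^2\rangle$ is the infinite dihedral group. Coset representatives form a basis of $\mathbb C[P]$ as a left module over the unique factorization domain $\Lambda=\mathbb C[X^{\pm1},Y^{\pm1}]$. Comparing coefficients in this basis shows that, for coprime $\eta,\eta'\in\Lambda$ and $F\in\mathbb C[P]$,

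$$\eta' F\in\eta\,\mathbb C[P]\quad\Longrightarrow\quad F\in\eta\,\mathbb C[P]. \tag{4}$$

From [8,9] we borrow the idea of forming a commutator of fractions whose denominators cancel. The denominators in [9] vanish at roots of unity, and cancel because a power of a translation equals one there. Ours will be strictly positive operators, with zeros off the unit circle, so a different source of cancellation is needed. It comes from the classical fact that a positive trigonometric polynomial has more than one factorization as $|r|^2$ [13]. We shall make two such factors agree at the zeros of the denominators.

We begin by choosing three real constants. Let

$$\Delta(\xi)=\xi^2-(3\lambda-1)\xi+3\lambda^2-3\lambda-1,\qquad \lambda_0:=\frac{9+\sqrt{21}}6\le\lambda\le\lambda_1:=1+\sqrt{8/3},$$

and note that $2<\lambda_0<7/3<\lambda_1$. On this interval:

- The discriminant $8-3(\lambda-1)^2$ is non-negative, and vanishes at $\lambda_1$.
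- The value $\Delta(2)=3\lambda^2-9\lambda+5$ is non-negative, and vanishes at $\lambda_0$.
- The mean $(3\lambda-1)/2$ of the roots exceeds $2$.

The roots of $\Delta$ therefore satisfy $2\le\xi_1\le\xi_2$ and $\xi_2>2$. Define continuous functions $s_1\ge0$ and $s_2>0$ of $\lambda$ by $\xi_j=(s_j^2+2)^2-2$. Then $s_1=0$ at $\lambda_0$ and $s_1=s_2$ at $\lambda_1$, so $s_2-27\lambda^6s_1$ changes sign. Fix a value of $\lambda$ for which

$$s_2=27\lambda^6s_1>0. \tag{5}$$

Put $N(\tau)=(\tau+s_1^2)(\tau+s_2^2)$. Since $(\tau-2)^2-2-\xi_j=-(\tau+s_j^2)(4-\tau+s_j^2)$, we have

$$\Delta\bigl((\tau-2)^2-2\bigr)=N(\tau)\,N(4-\tau). \tag{6}$$

Next factor $1+27\lambda^6v^6=q(v)f(v)$, where

$$q(v)=1-3\lambda v+3\lambda^2v^2,\qquad f(v)=(1+3\lambda v+3\lambda^2v^2)(1+3\lambda^2v^2),$$

and define the real polynomials

$$r_1(v)=s_1f(v)\,q(v),\qquad r_2(v)=s_1f(v)\,v^5q(v^{-1}).$$

By (5), $r_1(v)=s_1+s_2v^6$. Hence for both $j=1$ and $j=2$,

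$$r_j(v)\,r_j(v^{-1})=s_1^2+s_2^2+s_1s_2(v^6+v^{-6}). \tag{7}$$

With $\xi=v+v^{-1}$ we also have

$$\begin{aligned}q(v)-v^5q(v^{-1})&=(1-v^5)-3\lambda v(1-v^3)+3\lambda^2v^2(1-v)\\&=(1-v)\,v^2\bigl[\xi^2+\xi-1-3\lambda(\xi+1)+3\lambda^2\bigr],\end{aligned}$$

so that

$$r_1(v)-r_2(v)=s_1f(v)\,v^2\,(1-v)\,\Delta(v+v^{-1}). \tag{8}$$

Now suppose that $h,v\in\mathbb C[P]$ satisfy

$$h^*=h,\qquad v^*=v^{-1},\qquad hv=v^{-1}h. \tag{9}$$

Then $h^2$ commutes with both $h$ and $v$. Define

$$p=v^6h^2-s_1s_2,\qquad M_j=p+i\,r_j(v)\,h\quad(j=1,2).$$

From (9) we get $hp=p^*h$, $hp^*=ph$ and $M_j^*=p^*-i\,r_j(v)h$. The cross terms in $M_jM_j^*$ and in $M_j^*M_j$ therefore cancel. Since $pp^*=h^4-s_1s_2(v^6+v^{-6})h^2+s_1^2s_2^2$, equation (7) gives

$$M_jM_j^*=M_j^*M_j=pp^*+r_j(v)r_j(v^{-1})h^2=N(h^2). \tag{10}$$

Writing $M_1M_2^*=M_2M_2^*+(M_1-M_2)M_2^*$, we also obtain

$$M_1M_2^*=N(h^2)+\bigl(r_1(v)-r_2(v)\bigr)\bigl(r_2(v^{-1})h^2+iph\bigr). \tag{11}$$

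We use these identities twice. With $\omega=e^{i\pi/4}$, set

$$\alpha=\omega a+\overline\omega a^{-1},\qquad \beta=b+b^{-1},$$

so that $\alpha^2=2+i(X-X^{-1})$ and $\beta^2=2+Y+Y^{-1}$. The pair $(h,v)=(\alpha,Y^2)$ satisfies (9), and we call the resulting elements $M_j$ by the names $A_1,A_2$. The pair $(h,v)=(\beta,-X^2)$ also satisfies (9), and gives elements $B_1,B_2$. Put

$$n=N(\alpha^2),\qquad \tilde n=N(4-\alpha^2),\qquad D=n\tilde n,\qquad m=N(\beta^2).$$

The elements $n$ and $\tilde n$ are Laurent polynomials in $X$ which are exchanged by $X\mapsto X^{-1}$. They commute with $A_j$ and $A_j^*$, and $\beta n=\tilde n\beta$. The elements $D\in\mathbb C[X^{\pm1}]$ and $m\in\mathbb C[Y^{\pm1}]$ are non-zero, self-adjoint and central, and they are coprime in $\Lambda$. Substituting $\tau=\beta^2$ and $\tau=\alpha^2$ in (6) gives

$$\Delta(Y^2+Y^{-2})=m\,N(4-\beta^2),\qquad \Delta(-X^2-X^{-2})=D. \tag{12}$$

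By (8), then, $A_1$ and $A_2$ agree modulo $m$, while $B_1$ and $B_2$ agree modulo $D$.

Since $D$ and $m$ are central and are not zero divisors, we may enlarge $\mathbb C[P]$ by adjoining their inverses. The involution extends to the larger ring. There $n^{-1}=\tilde n/D$, and (10) gives $A_j^{-1}=n^{-1}A_j^*$ and $B_j^{-1}=B_j^*/m$. Define

$$R=A_1A_2^{-1},\qquad T=B_1B_2^{-1},$$

$$u=\bigl(B_1^{-1}RB_1\bigr)\bigl(B_2^{-1}R^{-1}B_2\bigr)=B_1^{-1}\bigl(RTR^{-1}\bigr)B_2. \tag{13}$$

The element $R$ is unitary by (10). Conjugation by $B_j$ preserves unitarity, because $m$ is central and self-adjoint. The first expression in (13) thus shows that $u$ is unitary. It remains to prove that $u$ lies in $\mathbb C[P]$, so that its neighborhood is finite, and that it is nontrivial.

The first expression in (13) removes the denominator $m$. By (8), (11) and (12),

$$R=1+m\,n^{-1}F,\qquad R^{-1}=R^*=1+m\,F^*n^{-1},$$

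where $F$ lies in $(1-Y)\mathbb C[P]$. This is a two-sided ideal, closed under the involution. Consequently

$$D^2u=\bigl(D+B_1^*\tilde nFB_1\bigr)\bigl(D+B_2^*F^*\tilde nB_2\bigr)\ \in\ D^2+(1-Y)\,\mathbb C[P]. \tag{14}$$

The second expression removes the denominator $D$. The same three equations give

$$T=1+\frac Dm\,(T_0+T_1\beta),$$

where $T_0$ and $T_1$ are polynomials in $X^{\pm1}$ and $\beta^2$, each divisible by $1+X^2$. Both commute with $R$, since $X$ commutes with $a$ and $Y$, and $\beta^2$ is central. Moreover $\beta n^{-1}=\tilde n^{-1}\beta$, so

$$R\beta R^{-1}=n^{-1}A_1A_2^*\,\beta\,n^{-1}A_2A_1^*=D^{-1}A_1A_2^*\,\beta\,A_2A_1^*.$$

Only the first power of $D$ appears here; the phase $\omega$ was introduced for this purpose. It follows that

$$m^2u=B_1^*\bigl(m+DT_0+T_1A_1A_2^*\beta A_2A_1^*\bigr)B_2\ \in\ m^2+(1+X^2)\,\mathbb C[P]. \tag{15}$$

For the last step we used that $(1+X^2)\mathbb C[P]$ is a two-sided ideal containing $T_0$, $T_1$ and $B_1-B_2$.

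Both $D^2u$ and $m^2u$ thus belong to $\mathbb C[P]$, and $m^2(D^2u)=D^2(m^2u)$. By (4), $D^2u\in D^2\mathbb C[P]$, and hence $u\in\mathbb C[P]$. Applying (4) once more, to (14) and to (15), gives

$$u-1\in(1-Y)\,\mathbb C[P],\qquad u-1\in(1+X^2)\,\mathbb C[P]. \tag{16}$$

To see that $u$ is nontrivial, decompose elements of the enlarged ring according to the cosets of $H$. Each component is a rational function of $X$ and $Y$ times a group element, so a product of non-zero components is non-zero. Consider the five factors $B_1^{-1}$, $R$, $T$, $R^{-1}$, $B_2$ of $u$. Apart from a component on $H$, each has exactly one other component, on the cosets $Hb$, $Ha$, $Hb$, $Ha$, $Hb$ respectively. These five components are non-zero by the definition of $M_j$ and by (11), because $r_1$, $r_2$, $r_1-r_2$, $p$ and $h$ are non-zero for both pairs $(h,v)$.

The word $babab$ is reduced in $P/H$, so it equals no shorter word. The component of $u$ on $Hbabab$ is therefore the product of these five components, and is non-zero. The component of $u$ on $H$ is also non-zero, since by (16) it equals one at $Y=1$. So $u$ has at least two non-zero weights.

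The resulting dynamics also differs from a shift in its spectrum. The translations $2\mathbb Z^3$ have four orbits on $L$, so on Bloch waves with wave vector $k$ the rule (1) acts by a $4\times4$ unitary matrix $U(k)$. Right multiplication by $X$ displaces each cell by $\pm(2,0,0)$, and right multiplication by $Y$ displaces it by $\pm(0,2,0)$. By (16), $U(k)$ is the identity on the planes $k_2=0$ and $k_1=\pi/4$.

Suppose the dispersion relation were linear, meaning that the eigenvalues of $U(k)$ have the form $e^{i(k\cdot c_j+\theta_j)}$ with constant $c_j$ and $\theta_j$. Each eigenvalue equals one on two non-parallel planes, so it would equal one everywhere. This would force $u=1$, which we have excluded. We have now proved:

**EXISTENCE THEOREM.** *The element (13) defines a nontrivial scalar unitary CA on the face centered cubic lattice, homogeneous under the torsion free group $P$, whose dispersion relation is not linear. In particular, $\mathbb C[P]$ contains a unitary element which is not a multiple of a group element.*

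The same element works in every group containing $P$, for example $P\times\mathbb Z^{d-3}$. The hypotheses in (b) and (c) of the Arithmetic No-go Theorem thus cannot be omitted in any dimension $d\ge3$.

In low dimensions no other case remains. Up to isomorphism there are one, two and ten torsion free crystallographic groups in dimensions one, two and three, and all of them except $P$ have a homomorphism onto $\mathbb Z$ [12]. The kernel of such a homomorphism is torsion free and contains $\mathbb Z^{d-1}$ with finite index, so it is a torsion free crystallographic group of dimension $d-1$. By induction all these groups except $P$ are poly-$\mathbb Z$, and Higman's argument applies to them. Together with (3) and the Existence Theorem, this yields:

**CLASSIFICATION THEOREM.** *Let $G$ be a crystallographic group of dimension at most three. Every homogeneous scalar unitary CA for $G$ is trivial if and only if $G$ is torsion free and is not the Hantzsche–Wendt group.*

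The usual way around the No-go Theorem is to partition the cells into finite blocks and scatter the particle within each block [3,14]. If $G$ preserves such a partition, the block containing the identity is a finite subgroup. Homogeneous partitioning therefore requires torsion, and (3) is its simplest instance. The automaton (13) escapes by a different mechanism, since $P$ preserves no partition into finite blocks larger than single cells. By the Arithmetic No-go Theorem it cannot be deformed within any finite neighborhood, except by a phase, and every one of its non-zero transition probabilities is an irrational algebraic integer. We have not tried to minimize its neighborhood. For torsion free crystallographic groups of dimension $d\ge4$ which are not poly-$\mathbb Z$ and do not contain $P$, the same restrictions apply, but we do not know whether nontrivial automata exist.

**References**

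[1] S. Wolfram, "Computation theory of cellular automata", *Commun. Math. Phys.* **96** (1984) 15–57.

[2] G. Grössing and A. Zeilinger, "Quantum cellular automata", *Complex Systems* **2** (1988) 197–208.

[3] D. A. Meyer, "On the absence of homogeneous scalar unitary cellular automata", *Phys. Lett. A* **223** (1996) 337–340, quant-ph/9604011.

[4] O. Lopez Acevedo, J. Roland and N. J. Cerf, "Exploring scalar quantum walks on Cayley graphs", *Quantum Inf. Comput.* **8** (2008) 68–81.

[5] A. Bisio, G. M. D'Ariano, M. Erba, P. Perinotti and A. Tosini, "Quantum walks with a one-dimensional coin", *Phys. Rev. A* **93** (2016) 062334, arXiv:1603.07666.

[6] G. Higman, "The units of group-rings", *Proc. London Math. Soc.* (2) **46** (1940) 231–248.

[7] G. Gardam, "A counterexample to the unit conjecture for group rings", *Ann. of Math.* **194** (2021) 967–979;
G. Gardam, "Non-trivial units of complex group rings", preprint (2023), arXiv:2312.05240.

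[8] C. O'Neill and Astra, "The unit conjecture fails for integral group rings", online release (27 November 2026), as cited in [9].

[9] L. Bartholdi and R. Mikhailov, "Twisted-unitary units in the integral group ring of the Promislow group", preprint (2026), arXiv:2612.05945.

[10] P. H. Kropholler, P. A. Linnell and J. A. Moody, "Applications of a new $K$-theoretic theorem to soluble group rings", *Proc. Amer. Math. Soc.* **104** (1988) 675–684, Theorem 1.4;
G. H. Cliff, "Zero divisors and idempotents in group rings", *Canad. J. Math.* **32** (1980) 596–602.

[11] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra* (Reading, MA: Addison-Wesley 1969), Corollary 5.22.

[12] W. Hantzsche and H. Wendt, "Dreidimensionale euklidische Raumformen", *Math. Ann.* **110** (1935) 593–611;
J. A. Wolf, *Spaces of Constant Curvature* (New York: McGraw-Hill 1967), Chapter 3.

[13] L. Fejér, "Über trigonometrische Polynome", *J. Reine Angew. Math.* **146** (1916) 53–82.

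[14] T. Toffoli and N. H. Margolus, "Invertible cellular automata: a review", *Physica D* **45** (1990) 229–253.
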